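# Positive definiteness and the Stolarsky principle for singular kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilyk, Matzke and Vlasiuk proved that, for a continuous kernel with an invariant measure of full support, conditional positive definiteness is equivalent to nine other properties and implies a Stolarsky identity. We extend this theorem to lower semicontinuous kernels that may be infinite. The ten properties then fall into exactly three classes. On compact homogeneous spaces, nine of them remain equivalent to each other and to the Stolarsky identity, with no assumption on the singularities. The tenth, nonnegativity of the spectrum, is strictly weaker. On every sphere, projective space and torus we construct a kernel with positive Fourier coefficients, continuous off the diagonal, whose energy is not minimized by the uniform measure. This disproves the singular Schoenberg theorem stated by Bilyk and Grabner, and we give a necessary and sufficient replacement. On a large class of metric measure spaces, all ten properties are equivalent whenever the singularity is within a constant factor of a monotone function of the distance. The constant cannot be replaced by any factor tending to infinity.

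## 1. Introduction

### 1.1. Setting

Let $(\Omega,d)$ be a compact metric space and $\mathcal P$ its set of Borel probability measures. All measures are finite, convergence of measures is weak\*, and $\gamma(f)=\int f\,d\gamma$. A *kernel* is a symmetric lower semicontinuous function $K:\Omega^2\to(-\infty,\infty]$. For positive measures put
$$U^\rho(x)=\int K(x,y)\,d\rho(y),\qquad I(\rho,\rho')=\int U^\rho\,d\rho',\qquad I(\rho)=I(\rho,\rho).$$
We add the kernel as a subscript when needed. The mutual energy is jointly lower semicontinuous on positive measures. Let $\mathcal E$ be the set of signed measures $\gamma$ whose Jordan parts have finite energy. For these, put
$$I(\gamma)=I(\gamma^+)+I(\gamma^-)-2I(\gamma^+,\gamma^-)\in[-\infty,\infty).$$

We call $K$ *diagonally singular* if it is finite and continuous off the diagonal and equals $+\infty$ on it. Then $K(x,y)\to\infty$ uniformly as $d(x,y)\to0$.

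As in [BMV], we assume throughout:

> **(H)** $\mu\in\mathcal P$ has full support, and $U^\mu(x)=I(\mu)<\infty$ for all $x\in\Omega$.

By Lemma 5 below, $Tf=\int K(\cdot,y)f(y)\,d\mu(y)$ defines a compact self-adjoint operator on $L^2(\mu)$. Let $\lambda_j$ be its nonzero eigenvalues on the functions of mean zero, with orthonormal eigenfunctions $\phi_j$. The same lemma shows that the $\phi_j$ are continuous. If all $\lambda_j$ are positive, let $k_N(x,y)=\sum_{j\le N}\sqrt{\lambda_j}\,\phi_j(x)\phi_j(y)$ and define the discrepancy by
$$D^2(\gamma)=\lim_{N\to\infty}\int\Big|\int k_N(x,y)\,d\gamma(y)\Big|^2d\mu(x)=\sum_j\lambda_j\,\gamma(\phi_j)^2\in[0,\infty].$$
Note that $D(\nu)=D(\nu-\mu)$. For continuous $K$ this is the $L^2$ discrepancy of [BMV].

We number the conditions as in [BMV, Theorem 4.1] and add the Stolarsky identity.

1. For some constant $c$, $I_{K+c}\ge0$ on $\mathcal E$.
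2. $K$ is conditionally positive definite: $I(\gamma)\ge0$ for all $\gamma\in\mathcal E$ of mass zero.
3. For each $\nu\in\mathcal P$, $I((1-t)\mu+t\nu)\ge I(\mu)$ for all small $t>0$.
4. $\mu$ minimizes $I$ over $\mathcal P$.
5. $\mu$ minimizes $I$ over all $\gamma\in\mathcal E$ of mass one.
6. $I$ is convex on $\mathcal P$.
7. For each $\nu\in\mathcal P$, $I((1-t)\mu+t\nu)\le(1-t)I(\mu)+tI(\nu)$ for all small $t>0$.
8. $2I(\nu,\nu')\le I(\nu)+I(\nu')$ for all $\nu,\nu'\in\mathcal P$.
9. The inequality in (8) holds when $\nu'=\mu$.
10. $T\ge0$ on the functions of mean zero.
11. Condition (10) holds, and $I(\nu)-I(\mu)=D^2(\nu)$ for every $\nu\in\mathcal P$ of finite energy.

For continuous $K$, Mercer's theorem identifies (10) with the tenth condition of [BMV].

### 1.2. Previous results

For finite continuous kernels, (1)–(11) are equivalent by Theorems 4.1 and 5.1 of Bilyk, Matzke and Vlasiuk [BMV].

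For singular kernels, (2)⇒(4) is standard; see [BGHM, Lemma 3.2] for the homogeneous case. Damelin and Nathe [DN, §4] note that only this direction is known in general, and they prove positive definiteness for regular subharmonic kernels.

Bilyk, Matzke and Nathe [BMN, Theorem 4.2] deduce (4) from positivity of the Jacobi coefficients on two-point homogeneous spaces, under restrictions on the singularity. In $\mathbb R^n$, Shu [S, §3] proves convergence of mollified energies and Fourier representations under an $A_1$-type condition: averages of the kernel over balls are bounded by a constant plus a multiple of its value at the centre. The comparison of integral and Fourier energies, and the theory of positive definite convolution kernels, go back to Deny [De] and Fuglede [Fu].

The strongest statement we know is that of Bilyk and Grabner [BG, Theorems 1–4]. It concerns integrable zonal kernels on spheres and projective spaces that are continuous off the diagonal. It asserts that nonnegativity of the nonconstant Jacobi coefficients, conditional positive definiteness, and minimality of the uniform measure are equivalent. We show that the coefficient criterion is false in this generality. The proof in [BG] of the equivalence between the other two properties relies on that criterion. We prove this equivalence by a different method and in much greater generality.

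### 1.3. New results

Elementary arguments (Lemmas 6 and 7) give
$$\big[(1)\Leftrightarrow(2)\Leftrightarrow(5)\Leftrightarrow(6)\Leftrightarrow(8)\big]\ \Longrightarrow\ \big[(3)\Leftrightarrow(4)\Leftrightarrow(7)\Leftrightarrow(9)\big]\ \Longrightarrow\ (10).\tag{$*$}$$
The problem is to decide when the two arrows can be reversed.

**Theorem 1 (homogeneous spaces).** *Let a compact metrizable group $G$ act continuously and transitively on $\Omega$, and let $\mu=\sigma$ be the $G$-invariant probability measure. Let $K$ be any $G$-invariant kernel with $I(\sigma)<\infty$.*

*(a) Conditions (1)–(9) and (11) are equivalent. When they hold, $I(\nu)-I(\sigma)=D^2(\nu)$ for every $\nu\in\mathcal P$, including those of infinite energy.*

*(b) $\sigma$ is the unique minimizer over $\mathcal P$ if and only if $I(\gamma)>0$ for every nonzero $\gamma\in\mathcal E$ of mass zero.*

*(c) If $K$ is diagonally singular, the conditions in (a) hold if and only if (10) holds and every $\nu\in\mathcal P$ of finite energy has finite discrepancy.*

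Parts (a) and (b) assume nothing about where $K$ is infinite or discontinuous. Part (c) is the corrected Schoenberg criterion.

**Theorem 2 (general compact spaces).** *Under (H), conditions (1)–(11) are all equivalent in each of the following cases.*

*(a) $K$ is finite and continuous.*

*(b) $K$ is diagonally singular, and every positive measure of finite energy is a limit of measures $f_k\mu$ with $0\le f_k\in L^\infty(\mu)$ and $\sup_kI(f_k\mu)<\infty$.*

*(c) $K$ is diagonally singular, and there are a constant $C$, a nonincreasing function $\omega:(0,\infty)\to(0,\infty)$ and a probability measure $\eta\ll\mu$ such that*
$$C^{-1}\omega(d(x,y))\le K(x,y)\le C\,\omega(d(x,y))\quad\text{for small }d(x,y)>0,\tag{1.1}$$
$$\eta(B(x,2r))\le C\,\eta(B(y,r))\quad\text{for all }x,y\in\Omega,\ r>0.\tag{1.2}$$

Balls are closed. Case (a) is the theorem of [BMV]. Condition (1.2) holds for every Ahlfors regular measure, and in particular for volume on a closed Riemannian manifold. No symmetry of the space is needed, and $\omega$ need not satisfy a doubling or $A_1$ condition. In dimension $n$, case (c) covers Riesz and logarithmic singularities. It also covers $r^{-n}\log^{-2}(1/r)$, which violates the $A_1$ condition.

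**Theorem 3 (positive coefficients are not enough).** *In each setting below there is an invariant, diagonally singular kernel $K>0$ with $I(\sigma)<\infty$, all of whose Fourier (Jacobi) coefficients are strictly positive, and there is $\nu\in\mathcal P$ with everywhere finite potential such that $I(\nu)<I(\sigma)$.*

*(a) $\Omega=\mathbb T^n=\mathbb R^n/\mathbb Z^n$, with translation invariance. Given any $0<s<n$ and any function $L$ with $L(r)\to\infty$ as $r\to0$, one can also arrange that*
$$d^{-s}\le K\le L(d)\,d^{-s}\qquad\text{for all small }d=d(x,y)>0.$$

*(b) $\Omega$ is any compact connected two-point homogeneous manifold. Here $K$ is a function of the distance and is $C^\infty$ off the diagonal.*

The measure $\gamma=\nu-\sigma$ has mass zero and negative energy, and $K(\cdot,y)\in L^1(|\gamma|)$ for every $y$. Thus (b) contradicts Theorems 1–3 of the arXiv text of [BG], with the definitions used there. The step that fails in their proof is the assertion that an everywhere finite potential is continuous. For Riesz kernels, their main application, the criterion is valid by Theorem 2(c). Part (a) shows that the constant in (1.1) cannot be replaced by a factor tending to infinity, however slowly.

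**Theorem 4 (minimality is not enough without homogeneity).** *For each $0<s<1$ there are a diagonally singular kernel $K$ on the circle, comparable to $d^{-s}$ near the diagonal, and a measure $\mu$ satisfying (H), such that $\mu$ is the unique minimizer over $\mathcal P$ but $K$ is not conditionally positive definite.*

Hence neither arrow in $(*)$ can be reversed in general. Moreover, homogeneity cannot be dropped from Theorem 1, and the hypothesis on $\eta$ cannot be dropped from Theorem 2(c).

## 2. Implications that always hold

Adding a constant to $K$ changes none of the conditions or hypotheses above. In Sections 2–4 we therefore assume $K\ge1$.

**Lemma 5.** *$T$ is compact and self-adjoint on $L^2(\mu)$, and it maps bounded Borel functions to continuous functions. Each $\phi_j$ has a continuous representative, for which $T\phi_j=\lambda_j\phi_j$ everywhere.*

*Proof.* Choose continuous symmetric kernels $0\le K_m\uparrow K$, with operators $T_m$. The continuous functions $T_m1$ increase to the constant $I(\mu)$. By Dini's theorem,
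$$\varepsilon_m=\sup_x\int(K-K_m)(x,y)\,d\mu(y)\to0.$$
The norm of $T-T_m$ is at most $\varepsilon_m$ on bounded functions and, by Schur's test, on $L^2(\mu)$. Each $T_m$ is compact and self-adjoint and maps $L^2(\mu)$ into $C(\Omega)$. This proves the first sentence.

If $\varepsilon_m<|\lambda_j|$, then
$$\phi_j=\sum_{i\ge0}\lambda_j^{-i-1}(T-T_m)^iT_m\phi_j$$
in $L^2(\mu)$. This is a uniformly convergent series of continuous functions. The eigenvalue equation holds everywhere because both sides are continuous and $\mu$ has full support. ∎

By the spectral theorem,
$$I(\gamma)=I(\mu)\gamma(\Omega)^2+\sum_j\lambda_j\gamma(\phi_j)^2\qquad\text{if }\gamma=f\mu,\ f\in L^\infty(\mu).\tag{2.1}$$

**Lemma 6.** *Conditions (1), (2), (5), (6), (8) are equivalent. They imply (3), (4), (7), (9), which are also equivalent.*

*Proof.* For positive $\rho$ we have $I(\mu,\rho)=I(\mu)\rho(\Omega)<\infty$. So adding a multiple of $\mu$ to $\gamma$ affects neither membership in $\mathcal E$ nor finiteness of $I(|\gamma|)$. For $\gamma\in\mathcal E$, the latter is equivalent to $I(\gamma)>-\infty$. The identity of [BMV, Lemma 3.3] therefore extends:
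$$I(\gamma)=I(\mu)\gamma(\Omega)^2+I(\gamma-\gamma(\Omega)\mu),\qquad\gamma\in\mathcal E.\tag{2.2}$$
Indeed, either both sides are $-\infty$, or we may expand bilinearly. This gives (1)⇔(2)⇔(5).

The Jordan decomposition gives (8)⇒(2). Conversely, assume (2) and let $\nu,\nu'\in\mathcal P$ have finite energy. With $\gamma=\nu-\nu'$, write $\nu=\rho+\gamma^+$ and $\nu'=\rho+\gamma^-$, where $\rho\ge0$. Then $I(\rho)$, $I(\gamma^\pm)$ and $I(\rho,\gamma^\pm)$ are finite, and $I(\gamma^+,\gamma^-)$ is finite by (2). Thus $I(\nu,\nu')<\infty$, and expanding $I(\nu-\nu')\ge0$ gives (8).

The equivalence (6)⇔(8) follows by expanding $I((1-t)\nu+t\nu')$.

Finally, for $\nu\in\mathcal P$ and $0<t<1$,
$$I(\mu,\nu)=I(\mu),\qquad I((1-t)\mu+t\nu)=(1-t^2)I(\mu)+t^2I(\nu).$$
Hence each of (3), (4), (7), (9) says that $I(\nu)\ge I(\mu)$ for all $\nu\in\mathcal P$. Clearly (8) implies (9). ∎

The next lemma obtains one half of the Stolarsky identity from minimality alone.

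**Lemma 7.** *If (4) holds, then (10) holds and $I(\nu)-I(\mu)\ge D^2(\nu)$ for every $\nu\in\mathcal P$.*

*Proof.* Let $\nu\in\mathcal P$ have finite energy, and let $f$ be bounded with $\mu(f)=0$. For small $t>0$,
$$\mu+t(\nu-\mu-f\mu)=(1-t-tf)\mu+t\nu\in\mathcal P.$$
By (4) and (2.2), $I(\nu-\mu-f\mu)\ge0$. Taking $\nu=\mu$ and $f=\phi_j$ gives (10).

Now take $f=\sum_{j\le N}\nu(\phi_j)\phi_j$. Since $T\phi_j=\lambda_j\phi_j$ everywhere, $I(\nu-\mu,\phi_j\mu)=\lambda_j\nu(\phi_j)$. All the double integrals converge absolutely, so
$$0\le I(\nu-\mu-f\mu)=I(\nu)-I(\mu)-\sum_{j\le N}\lambda_j\nu(\phi_j)^2.$$
Let $N\to\infty$. The case of infinite energy is trivial. ∎

This proves $(*)$.

## 3. Proof of Theorem 2

Let $\mathcal B=\{f\mu:0\le f\in L^\infty(\mu)\}$. Since $\mu$ has full support, $\mathcal B$ is dense in the metrizable space of positive measures. As in the study of the Lavrentiev phenomenon in the calculus of variations, define the relaxed energy
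$$J(\rho)=\inf\{\liminf_kI(\rho_k):\rho_k\in\mathcal B,\ \rho_k\to\rho\}.$$
Then $I\le J$ and $J(t\rho)=t^2J(\rho)$ for $t>0$. Diagonal arguments show that $J$ is lower semicontinuous and that every $\rho$ has a *recovery sequence*: $\rho_k\in\mathcal B$ with $\rho_k\to\rho$ and $I(\rho_k)\to J(\rho)$. Truncating the density gives $J(\rho)=I(\rho)$ when $\rho\ll\mu$. Since $K\ge0$,
$$J(\chi\rho)\le J(\rho)\qquad\text{for continuous }\chi\text{ with }0\le\chi\le1.\tag{3.1}$$

**Proposition 8.** *If $J=I$, then (1)–(11) are equivalent.*

*Proof.* By $(*)$, it suffices to derive (8) and (11) from (10). Let $\nu,\nu'\in\mathcal P$ have finite energy, and take recovery sequences $\nu_k,\nu_k'$, normalized to mass one. By (2.1) and (10),
$$2I(\nu_k,\nu'_k)\le I(\nu_k)+I(\nu_k').$$
The right side converges to $I(\nu)+I(\nu')$, so lower semicontinuity gives (8).

Let $v_k=(\sqrt{\lambda_j}\,\nu_k(\phi_j))_j\in\ell^2$. By (2.1), $\|v_k\|^2=I(\nu_k)-I(\mu)$ and
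$$\|v_k-v_l\|^2=2I(\nu_k)+2I(\nu_l)-4I\big(\tfrac12(\nu_k+\nu_l)\big).$$
By lower semicontinuity, the right side has upper limit at most $0$ as $k,l\to\infty$. So $v_k$ converges in $\ell^2$. Since each $\phi_j$ is continuous, the limit is $(\sqrt{\lambda_j}\,\nu(\phi_j))_j$. Taking norms gives (11). ∎

If $K$ is finite and continuous, then $I$ is continuous, so $J=I$. This proves Theorem 2(a). Part (b) follows from the next result, which says that any gap between $J$ and $I$ produces an infinite gap.

**Proposition 9.** *Let $K$ be diagonally singular. If $J(\rho)<\infty$ whenever $I(\rho)<\infty$, then $J=I$.*

*Proof.* **Step 1.** We show that there are $\delta_0,C>0$ such that $J(\rho)\le CI(\rho)$ whenever $\operatorname{diam}\operatorname{supp}\rho\le\delta_0$.

Otherwise there are $\rho_k$ with $I(\rho_k)=1$, $J(\rho_k)\to\infty$ and $\operatorname{diam}\operatorname{supp}\rho_k\to0$. Along a subsequence, the supports converge to a point $z$. Measures of finite energy have no atoms, and $J$ is lower semicontinuous. So, after removing a sufficiently small ball about $z$ from each $\rho_k$, we may assume
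$$z\notin\operatorname{supp}\rho_k,\qquad I(\rho_k)\le1,\qquad J(\rho_k)\to\infty.$$

Since $K\to\infty$ at the diagonal, $\rho_l(\Omega)\to0$. For fixed $k$, the potential $U^{\rho_k}$ is bounded near $z$, so $I(\rho_k,\rho_l)\to0$ as $l\to\infty$. Pass to a subsequence with pairwise disjoint supports such that $I(\rho_k,\rho_l)\le1$ and $J(\rho_k)\ge8^k$ for all $k,l\ge1$.

The measure $\rho=\sum_k2^{-k}\rho_k$ has $I(\rho)\le1$. The support of $\rho_k$ is disjoint from the compact set $\{z\}\cup\bigcup_{l\ne k}\operatorname{supp}\rho_l$. Hence (3.1) gives $J(\rho)\ge4^{-k}J(\rho_k)\ge2^k$ for every $k$, a contradiction.

**Step 2.** Let $I(\rho)<\infty$ and $0<\delta<\delta_0$. By inner regularity, there are finitely many disjoint compact sets $S_i$ of diameter at most $\delta$ with $\rho(\Omega\setminus\bigcup S_i)<\delta$. Put $\rho_i=\rho|_{S_i}$.

Choose continuous functions $0\le\chi_i\le1$ with disjoint supports and $\chi_i=1$ on $S_i$. Multiply a recovery sequence for $\rho_i$ by $\chi_i$. This keeps its limit and does not increase its energies. The mutual energies of the sequences with different indices converge, since $K$ is continuous on $\operatorname{supp}\chi_i\times\operatorname{supp}\chi_l$ for $i\ne l$. Adding the sequences and using Step 1, we get
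$$J\Big(\sum_i\rho_i\Big)\le\sum_iJ(\rho_i)+\sum_{i\ne l}I(\rho_i,\rho_l)\le C\iint_{d(x,y)\le\delta}K\,d\rho\,d\rho+I(\rho).$$
As $\delta\to0$, the double integral tends to zero, because $K$ is integrable and the diagonal is $\rho\times\rho$-null. Also $\sum_i\rho_i\to\rho$. Lower semicontinuity gives $J(\rho)\le I(\rho)$. ∎

*Proof of Theorem 2(c).* By Propositions 8 and 9, it suffices to show that $J\lesssim I$. The implied constants below do not depend on $\rho$, $r$ or $t$.

Put $V(r)=\inf_y\eta(B(y,r))$. By (1.2), $V(r)>0$, $\eta(B(x,r))\asymp V(r)$ and $V(2r)\lesssim V(r)$. For positive $\rho$ let
$$P_t(\rho)=(\rho\times\rho)\{(x,y):d(x,y)\le t\}.$$
We first claim that
$$P_r(\rho)\lesssim\frac{V(r)}{V(t)}P_t(\rho)\qquad(0<t\le r).\tag{3.2}$$
Take a maximal set of points $z_i$ with mutual distances greater than $t/2$, and a Borel partition of $\Omega$ into sets $S_i\subset B(z_i,t/2)$. Write $i\sim l$ if $d(z_i,z_l)\le2r$. For fixed $i$, the balls $B(z_l,t/4)$ with $l\sim i$ are disjoint and lie in $B(z_i,3r)$. So there are $O(V(r)/V(t))$ such $l$. Using $2uv\le u^2+v^2$, we obtain
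$$P_r(\rho)\le\sum_{i\sim l}\rho(S_i)\rho(S_l)\lesssim\frac{V(r)}{V(t)}\sum_i\rho(S_i)^2\le\frac{V(r)}{V(t)}P_t(\rho),$$
which is (3.2).

Now define
$$\rho^{(r)}=\int\frac{\eta|_{B(x,r)}}{\eta(B(x,r))}\,d\rho(x).$$
Then $\rho^{(r)}\ll\mu$, and $\rho^{(r)}\to\rho$ as $r\to0$. If $t\ge r$, then (3.2) gives $P_t(\rho^{(r)})\le P_{3t}(\rho)\lesssim P_t(\rho)$. If $t<r$, only pairs of centres within distance $3r$ contribute to $P_t(\rho^{(r)})$, and each pair contributes $O(V(t)/V(r))$. Hence, again by (3.2),
$$P_t(\rho^{(r)})\lesssim\frac{V(t)}{V(r)}P_{3r}(\rho)\lesssim P_t(\rho).$$
Thus $P_t(\rho^{(r)})\lesssim P_t(\rho)$ for all $r,t>0$. By monotone limits, the same bound holds for $t=0$ and with $d<t$ in place of $d\le t$.

Make $\omega$ constant beyond a small radius and set $\omega(0)=\infty$. Then $K\asymp\omega(d)$ on all of $\Omega^2$. Integrating the last bound over the superlevel sets of $\omega$ gives $I(\rho^{(r)})\lesssim I(\rho)$. Therefore
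$$J(\rho)\le\liminf_{r\to0}J(\rho^{(r)})=\liminf_{r\to0}I(\rho^{(r)})\lesssim I(\rho).\qquad∎$$

## 4. Proof of Theorem 1

By transitivity, $\sigma$ satisfies (H). Let $dg$ be normalized Haar measure, and let $W_k=\{g\in G:\sup_xd(gx,x)<1/k\}$, an open neighbourhood of the identity. For a signed measure $\gamma$ put
$$\gamma_k=\frac1{|W_k|}\int_{W_k}g_*\gamma\,dg.$$
Then $\gamma_k\to\gamma$. Since $\int_Gg_*|\gamma|\,dg=|\gamma|(\Omega)\,\sigma$, each $\gamma_k$ has a bounded density with respect to $\sigma$.

Suppose that (10) holds, and put $Q(\gamma)=I(\sigma)\gamma(\Omega)^2+D^2(\gamma)$. For each $\lambda$, the group $G$ acts orthogonally on the finite-dimensional space spanned by the $\phi_j$ with $\lambda_j=\lambda$. So $D(g_*\gamma)=D(\gamma)$. Jensen's inequality, applied to each term of $D^2$, gives
$$D(\gamma_k)\le D(\gamma).\tag{4.1}$$
By (2.1), $I(\rho_k)=Q(\rho_k)\le Q(\rho)$. Thus (10) implies
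$$I(\rho)\le J(\rho)\le Q(\rho)\qquad\text{for every positive measure }\rho.\tag{4.2}$$

**(a)** Assume (4). Lemma 7 gives (10) and $Q\le I$ on positive measures. Together with (4.2), this gives $I=J=Q$. The equality $I=Q$ is the Stolarsky identity for all $\nu\in\mathcal P$. The equality $I=J$ and Proposition 8 give all of (1)–(11). Conversely, each of (1)–(9) implies (4) by Lemma 6, and (11) clearly does too.

**(b)** Strict conditional positive definiteness gives uniqueness by (2.2). Conversely, suppose that $\sigma$ is the unique minimizer, and let $\gamma\in\mathcal E$ be nonzero of mass zero. By (a), condition (2) holds, so $I(|\gamma|)<\infty$. Also $I=Q$ on positive measures. The parallelogram law gives
$$I(\gamma)=2I(\gamma^+)+2I(\gamma^-)-I(|\gamma|)=Q(\gamma)=D^2(\gamma).$$
Suppose this is zero, and choose $k$ with $\gamma_k\ne0$. By (2.1) and (4.1), $I(\gamma_k)=0$. For small $t>0$, the probability measure $\sigma+t\gamma_k$ is then a second minimizer, a contradiction.

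**(c)** Necessity follows from (11). For sufficiency, (4.2) shows that $J$ is finite wherever $I$ is. Now apply Propositions 9 and 8. ∎

## 5. Proof of Theorem 3

We use the Bessel kernel of a closed connected Riemannian manifold of dimension $n$. For $0<s<n$ and $\beta=(n-s)/2$, it is
$$R_s(x,y)=\frac1{\Gamma(\beta)}\int_0^\infty t^{\beta-1}e^{-t}p_t(x,y)\,dt,\tag{5.1}$$
where $p_t$ is the heat kernel with respect to normalized volume. This is the kernel of $(1-\Delta)^{-\beta}$, so all its coefficients are positive. By standard heat kernel estimates, it is isometry invariant, smooth off the diagonal, and comparable to $d^{-s}$.

We shall add to $R_s$ a nonnegative kernel of large integral that vanishes on all pairs of points of a Cantor set. To build it, we cut holes in a bump at the distances that occur in the Cantor set. A smaller bump at the diagonal restores the Fourier coefficients. We then cut holes in the new bump, and so on.

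### 5.1. A Cantor set

We use a set with small difference set, of the kind familiar from Falconer's work on distance sets [Fa].

Fix $0<a<1$. Let $C_0\ge4$ be an absolute constant, specified in §5.2. Given integers $q_j\ge2$, put
$$\delta_1=\tfrac14,\qquad\delta_{j+1}=(2/q_j)^{1/a}\delta_j,\qquad N_j=q_1\cdots q_{j-1},\quad N_1=1.$$
Then $N_j\delta_j^a=2^{j-1}\delta_1^a$. Since $1/a>1$, all sufficiently large $q_j$ satisfy
$$q_j\delta_{j+1}\le\delta_j/(2C_0)\le\delta_j/8,\tag{5.2}$$
and we assume this. Define the compact set
$$E=\Big\{\sum_{j\ge1}k_j\frac{\delta_j}{q_j}:k_j\in\{0,\dots,q_j-1\}\Big\}.$$
Let $\tau$ be the probability measure on $E$ obtained from independent uniform digits.

The tails satisfy $\sum_{i\ge j}(q_i-1)\delta_i/q_i\le\sum_{i\ge j}(\delta_i-\delta_{i+1})=\delta_j$. In particular, $E\subset[0,\frac14]$. Each $z\in E-E$ has an expansion with integer digits $|k_j|<q_j$. If $k_i$ is its first nonzero digit, then
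$$|z|\ge|k_i|\frac{\delta_i}{q_i}-\delta_{i+1}\ge|k_i|\frac{\delta_i}{2q_i}\ge4\delta_{i+1}.\tag{5.3}$$
We need three consequences.

**(E1)** *If $z\in E-E$ and $|z|\le\delta_j$, then $\operatorname{dist}(z,(\delta_j/q_j)\mathbb Z)\le\delta_{j+1}$.* Indeed, by (5.3) the digits before the $j$th vanish.

**(E2)** *$E-E$ has Lebesgue measure zero.* Indeed, it is covered by $2^{j-1}N_j$ intervals of length $2\delta_j$, and $N_j\delta_j\le8^{1-j}\delta_1$ by (5.2).

**(E3)** *$\sup_{x\in E}\int|x-y|^{-a}d\tau(y)<\infty$.* Sort the points $y$ by the first digit in which they differ from $x$. By (5.3), the integral is at most
$$\sum_j\frac2{N_jq_j}\sum_{k=1}^{q_j}\Big(\frac{k\delta_j}{2q_j}\Big)^{-a}\le C_a\sum_j\frac1{N_j\delta_j^a}<\infty.$$

### 5.2. The torus

Take $a=s/n$. On $\mathbb R$ write $\widehat f(\xi)=\int f(x)e^{-i\xi x}dx$. The function $b(x)=(1-|x|)_+^2$ satisfies
$$\widehat b(\xi)=\frac{4(\xi-\sin\xi)}{\xi^3}\ge\frac c{1+\xi^2}\tag{5.4}$$
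for an absolute constant $c>0$. Fix an even smooth function $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $h_j=C_0^{j-1}N_j$ and
$$F_j(x)=h_j\,b(x/\delta_j),\qquad\chi_j(x)=\sum_{k\in\mathbb Z}\chi\Big(\frac{x-k\delta_j/q_j}{\delta_{j+1}}\Big),\qquad H_j=F_j\chi_j.$$

Since $\delta_{j+1}\le\delta_j/(8q_j)$, the summands of $\chi_j$ have disjoint supports, and at most $2q_j+1$ of them meet $[-\delta_j,\delta_j]$. Hence $0\le H_j\le F_j$ and $\|H_j\|_1\lesssim h_jq_j\delta_{j+1}$. The function $b'$ is bounded and $b''$ is a finite measure, so the product rule gives
$$\|H_j''\|_{\rm TV}\lesssim h_j\Big(\frac1{\delta_j}+\frac{q_j}{\delta_j}+\frac{q_j}{\delta_{j+1}}\Big)\lesssim\frac{h_jq_j}{\delta_{j+1}}.$$
Consequently,
$$|\widehat H_j(\xi)|\le\frac{C_1h_jq_j\delta_{j+1}}{1+\delta_{j+1}^2\xi^2},$$
where $C_1$ depends only on $b$ and $\chi$. Fix $C_0=\max(4,C_1/c)$. Since $h_{j+1}=C_0q_jh_j$, (5.4) yields
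$$|\widehat H_j(\xi)|\le\widehat F_{j+1}(\xi)\qquad\text{for all }\xi\in\mathbb R.\tag{5.5}$$

Define on $\mathbb R^n$
$$M(x)=\sum_{j\ge1}\Big(\prod_{i=1}^nF_j(x_i)-\prod_{i=1}^nH_j(x_i)\Big).$$
This function is even, nonnegative and supported in $[-\frac14,\frac14]^n$, so we regard it as a function on $\mathbb T^n$. The sum is locally finite away from $0$, so $M$ is continuous there. By (E1), every summand vanishes on $(E-E)^n$.

By (5.2), $h_{j+1}\delta_{j+1}\le h_j\delta_j/2$, so the $L^1$ norms of the products are summable. We may therefore regroup the Fourier transforms, and (5.5) gives
$$\widehat M(\xi)=\prod_i\widehat F_1(\xi_i)+\sum_{j\ge1}\Big(\prod_i\widehat F_{j+1}(\xi_i)-\prod_i\widehat H_j(\xi_i)\Big)>0.$$

We next control the growth of $M$. For each $j\ge2$, choose $q_{j-1}$ so large that
$$L(r)\ge j^2(2C_0)^{jn}\qquad\text{for }0<r\le\sqrt n\,\delta_j.$$
The $h_j$ increase, and $h_j\le(2C_0)^j\delta_j^{-a}$. So for $\delta_{j+1}<|x|_\infty\le\delta_j$ with $j\ge2$,
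$$M(x)\le jh_j^n\le j(2C_0)^{jn}\delta_j^{-s}\le\frac{n^{s/2}}j\,L(|x|)\,|x|^{-s}.$$
Thus $M(x)=o(L(|x|)|x|^{-s})$ as $x\to0$.

Choose $c_1$ with $c_1R_s\ge d^{-s}$, and set
$$K(x,y)=c_1R_s(x,y)+A\,M(x-y),\qquad\nu=\tau^{\otimes n}.$$
For every $A>0$, this kernel is diagonally singular and integrable, has positive Fourier coefficients, and satisfies the required bounds near the diagonal.

On $E^n\times E^n$ we have $K=c_1R_s$. Since $|x-y|^{-s}\le\prod_i|x_i-y_i|^{-a}$, (E3) shows that $U^\nu$ is bounded on $E^n$, independently of $A$. Off the compact set $E^n$ it is finite by continuity of $K$. So $I(\nu)$ is finite and independent of $A$, whereas $I(\sigma)\ge A\widehat M(0)$. A large $A$ proves Theorem 3(a). ∎

### 5.3. Two-point homogeneous spaces

We recall the standard harmonic analysis of these spaces; see [BG, §2]. A kernel is *zonal* if it depends only on the distance, or equivalently if it is isometry invariant. An integrable zonal kernel $H$ acts on the $\ell$th Laplace eigenspace as a real scalar $\widehat H(\ell)$, which is a positive multiple of its $\ell$th Jacobi coefficient. Moreover,
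$$|\widehat H(\ell)|\le\|H\|_1:=\int|H(x,y)|\,d\sigma(y).$$

Let $R=R_{1/2}$. If $H$ is smooth, applying the last bound to $\Delta^NH$ with $N$ large gives $\widehat H(\ell)/\widehat R(\ell)\to0$ as $\ell\to\infty$.

Scale the metric so that the injectivity radius is at least $1$. Take $a=\frac12$ in §5.1, and place $E$ isometrically on a minimizing geodesic. Let $\nu$ be the image of $\tau$. The set $Z$ of distances between points of $\operatorname{supp}\nu$ is a compact subset of $[0,\frac14]$ containing $0$, and it is Lebesgue null by (E2). In polar coordinates we see that $\{y:d(x,y)\in Z\}$ is $\sigma$-null.

Let $F_1\equiv A$, where $A>I_R(\nu)$. This energy is finite by (E3). Given a smooth zonal kernel $F_j\ge0$, we construct $H_j$ and $F_{j+1}$ as follows.

Choose a smooth function $\chi_j:[0,\infty)\to[0,1]$ that equals $1$ near $Z$ and vanishes on $[\frac12,\infty)$. Take its support in so small a neighbourhood of $Z$ that
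$$H_j=F_j\cdot\chi_j(d)\qquad\text{satisfies}\qquad\|H_j\|_1\le2^{-j}.$$
The kernel $H_j$ is smooth, because $\chi_j(d)$ is constant near the diagonal and near the cut locus. Hence there is $m_j$ such that $|\widehat H_j(\ell)|\le2^{-j-1}\widehat R(\ell)$ for $\ell>m_j$.

Next choose a smooth zonal kernel $\psi\ge0$ with $\|\psi\|_1=1$, supported in $\{d\le\varepsilon\}$. Take $\varepsilon\le1/(2j)$ so small that $\widehat\psi(\ell)^2\ge\frac12$ for all $\ell\le m_j$. This is possible because such kernels form an approximate identity. Put
$$F_{j+1}(x,y)=2^{1-j}\int\psi(x,z)\psi(z,y)\,d\sigma(z).$$
This kernel is smooth, zonal, nonnegative and supported in $\{d\le1/j\}$. It satisfies $\|F_{j+1}\|_1=2^{1-j}$ and $\widehat F_{j+1}=2^{1-j}\widehat\psi^{\,2}$. Treating $\ell\le m_j$ and $\ell>m_j$ separately, we get
$$\widehat F_{j+1}(\ell)-\widehat H_j(\ell)\ge-2^{-j-1}\widehat R(\ell)\qquad\text{for all }\ell\ge0.\tag{5.6}$$

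Now define
$$K=R+\sum_{j\ge1}(F_j-H_j).$$
The summands are nonnegative, have summable $L^1$ norms, and vanish when $d\in Z$. The sum is locally finite off the diagonal. So $K\ge R$ is zonal, integrable, diagonally singular and smooth off the diagonal. Regrouping and using (5.6),
$$\widehat K(\ell)\ge\widehat F_1(\ell)+\tfrac12\widehat R(\ell)>0.$$
In particular, $I(\sigma)=\widehat K(0)>A$.

On $\operatorname{supp}\nu\times\operatorname{supp}\nu$ we have $K=R$. Therefore $U^\nu$ is finite on $\operatorname{supp}\nu$ by (E3), and it is finite elsewhere by continuity of $K$. Finally, $I(\nu)=I_R(\nu)<A<I(\sigma)$. This proves Theorem 3(b). ∎

## 6. Proof of Theorem 4

On $\mathbb T=\mathbb R/\mathbb Z$ let $R=R_s$, with Fourier coefficients $\widehat R(\ell)=(1+4\pi^2\ell^2)^{-(1-s)/2}$. If $I_R(|\gamma|)<\infty$, then $\gamma$ has no atoms, and (5.1) and Fubini's theorem give
$$I_R(\gamma)=\sum_{\ell\in\mathbb Z}\widehat R(\ell)|\widehat\gamma(\ell)|^2.$$

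Let $\varphi(x)=\cos2\pi x$ and $W(x,y)=R(x,y)-c\,\varphi(x)\varphi(y)$. Choose $c$ so large that $I_W(\varphi\,dx)<0$. Then $W$ is not conditionally positive definite.

Put $\|f\|_*^2=\sum_\ell|\widehat f(\ell)|^2/\widehat R(\ell)$. For $f\in\{1,\varphi\}$ and an arc $S$, the Fourier coefficients of $f\mathbf 1_S$ are $O(\min(|S|,1/|\ell|))$, uniformly in $S$. Since $s>0$, dominated convergence shows that $\|f\mathbf 1_S\|_*\to0$ as $|S|\to0$. The Fejér means of $f\mathbf 1_S$ converge boundedly to it except at the endpoints of $S$. Hence the Cauchy–Schwarz inequality gives
$$|\gamma(f\mathbf 1_S)|\le\|f\mathbf 1_S\|_*\,I_R(\gamma)^{1/2}\qquad\text{whenever }I_R(|\gamma|)<\infty.\tag{6.1}$$

Choose disjoint closed arcs $S_k$ of positive length, with dense union $X$, such that
$$\sum_k\big(\|\mathbf 1_{S_k}\|_*+\|\varphi\mathbf 1_{S_k}\|_*\big)\le(2c)^{-1/2}.$$
To do this, run through a countable base of open arcs. Insert a sufficiently short closed arc into each one that misses all the arcs chosen so far.

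Let $\mu$ be normalized Lebesgue measure on $X$. It has full support and bounded density, so $U_W^\mu$ is finite and continuous. Define
$$K(x,y)=W(x,y)-U_W^\mu(x)-U_W^\mu(y).$$
Then $K$ is the sum of $R$ and a continuous kernel, and $U_K^\mu\equiv-I_W(\mu)$, so (H) holds. On measures of mass zero, $I_K=I_W$. Thus $K$ is not conditionally positive definite.

Let $\nu\in\mathcal P$ have finite energy, and put $\gamma=\nu-\mu$. Then $I_R(|\gamma|)<\infty$. The restriction of $\gamma$ to $\mathbb T\setminus X$ is positive and has mass $-\gamma(X)$. By (6.1),
$$|\gamma(\varphi)|\le|\gamma(\varphi\mathbf 1_X)|+|\gamma(X)|\le(2c)^{-1/2}I_R(\gamma)^{1/2}.$$
Hence, by (2.2),
$$I_K(\nu)-I_K(\mu)=I_R(\gamma)-c\,\gamma(\varphi)^2\ge\tfrac12I_R(\gamma).$$
The right side is positive unless $\nu=\mu$. ∎
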